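\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On Axially Symmetric Incompressible Magnetohydrodynamics
with Critical Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three-dimensional non-resistive magnetohydrodynamics with viscosity
$(-\Delta)^\alpha$, for axially symmetric flows with a swirl-free velocity and
a purely swirling magnetic field. Such flows are known to be globally regular
when $\alpha=1$, and they can blow up when there is no viscosity. We prove
global well-posedness for large data for all $\frac12\le\alpha<1$, the critical
exponent included. The proof rests on a log-Lipschitz estimate of the velocity
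which involves no derivative of the magnetic field. We show that this estimate
fails for every $0<\alpha<\frac12$.
\end{abstract}

\section{Introduction}

In a perfectly conducting fluid the magnetic field is carried and stretched by
the flow, and it acts back on the flow through the Lorentz force. The field
does not diffuse, so any smoothing has to come from the viscosity. How much
viscosity is needed to prevent a singularity is a basic question for
magnetohydrodynamics (MHD).

We consider this question for the following system in $\R^3$:
\begin{equation}\label{MHD}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p+(-\Delta)^\alpha u=(\nabla\times B)\times B,\\
\partial_tB=\nabla\times(u\times B),\\
\nabla\cdot u=0,\qquad\nabla\cdot B=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $p$ the pressure. We call
a pair $(u,B)$ \emph{admissible} if both fields are divergence-free and axially
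symmetric, and $u^\theta=B^r=B^z=0$. For $\alpha=1$, Lei \cite{Lei} proved that
admissible data in $H^2$ with $B_0^\theta/r\in L^\infty$ generate global
solutions. When the viscous term is removed, Dai and Yang \cite{DY} recently
constructed smooth admissible data which blow up in finite time.

Our first theorem shows that, for the same data as in \cite{Lei}, half of the
order of the Laplacian is enough. To state it, put
\[
K_0=\|u_0\|_{H^2}+\|B_0\|_{L^2\cap L^\infty}
+\|B_0^\theta/r\|_{L^2\cap L^\infty}.
\]

\begin{thm}\label{thm-1}
Let $\frac12\le\alpha<1$. Let $(u_0,B_0)\in H^2(\R^3)$ be admissible, with
$B_0^\theta/r\in L^\infty$. Then \eqref{MHD} has a unique solution
$(u,B)\in L^\infty_{\rm loc}([0,\infty);H^2)$ with these data. It is
admissible, and for all $t>0$
\begin{equation}\label{LL}
\|u(t)\|_{B^1_{\infty,\infty}}\le(1+t^{-\frac34})\,e^{C(1+t)^{25}},
\end{equation}
where $C$ depends only on $\alpha$ and $K_0$. Moreover
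\begin{equation}\label{Lip}
\int_0^t\|\nabla u\|_{L^\infty}\,ds\le e^{C'(1+t)^{25}},
\end{equation}
where $C'$ depends also on $\|B_0\|_{H^2}$. If the data belong to $H^m$ for an
integer $m\ge3$, then $(u,B)\in L^\infty_{\rm loc}([0,\infty);H^m)$.
\end{thm}

The exponent $\alpha=\frac12$ is critical in the following sense. The function
$\rho=(B^\theta/r)^2$ is transported, and up to a gradient the Lorentz force
equals $-\rho\,re_r$. Thus the force is expected to be bounded and no better. A
bounded force produces a log-Lipschitz velocity only if the viscosity gains a
full derivative. The second theorem makes this precise.

\begin{thm}\label{thm-2}
Let $0<\alpha<\frac12$. There are admissible data $(0,B_0^k)\in C_c^\infty(\R^3)$,
$k=1,2,\dots$, with $K_0$ bounded independently of $k$, and times $t_k\to0$,
with the following property. Set
\[
A_k=\sup_{0<t\le t_k}t^{\frac34}\|u^k(t)\|_{B^1_{\infty,\infty}}
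\]
if the smooth solution $(u^k,B^k)$ exists on $[0,t_k]$, and $A_k=\infty$
otherwise. Then $A_k\to\infty$.
\end{thm}

So among $0<\alpha<1$, smooth solutions are global and obey \eqref{LL} exactly
when $\alpha\ge\frac12$. Theorem \ref{thm-2} is not a blowup theorem, since the
data $B_0^k$ are unbounded in $H^2$. We have not been able to decide whether
smooth admissible solutions blow up for $0<\alpha<\frac12$. Nor does our method
reach the case $u^\theta=B^\theta=0$ raised in \cite{Lei}.

The argument of \cite{Lei} starts from an $L^2$ estimate for
$\Omega=\omega^\theta/r$, whose equation is forced by $-\partial_z\rho$. Only
the Lebesgue norms of $\rho$ are conserved, so that estimate needs
$\alpha\ge1$. We remove the forcing by subtracting from $\Omega$ the vorticity
which the Lorentz force would produce in a steady Stokes flow. What remains is
a commutator. Treating it with $\|\nabla u\|_{L^2}$ would couple $\Omega$
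nonlinearly to the stretching of $\omega$. The main point is that the
commutator is controlled by $\|u\|_{H^{1/2}}\|\rho\|_{L^\infty}$, and hence by
the basic energy law alone, precisely when $\alpha\ge\frac12$.

Let us mention the earlier work to which this paper is closest. The subtraction
just described is due to Hmidi, Keraani and Rousset \cite{HKR}, who used it for
the planar Boussinesq system with critical viscosity. That system is the model
for admissible flows away from the axis, and Theorem \ref{thm-1} is a
three-dimensional counterpart of their result. Our $L^4$ estimate and the final
logarithmic argument follow their scheme. The idea of writing
$r^{-1}\partial_r$ through Cartesian derivatives, with coefficients that are
constant along swirl-free flows, comes from Hmidi and Rousset \cite{HR}. For
admissible MHD flows, global regularity is also known with vertical viscosity
alone \cite{JYZ}, with resistivity alone \cite{Has}, and for rougher data when
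$\alpha=1$ \cite{AL}; see \cite{Liu} for small velocity swirl. Each of these
results uses a dissipation of second order. For the planar Boussinesq system
with two fractional dissipations, see \cite{SWXY,LWXY}.

In section 2 we derive the equations and prove the estimate for the corrected
vorticity. Theorem \ref{thm-1} is proved in section 3 and Theorem \ref{thm-2}
in section 4. Two lemmas from harmonic analysis are proved in the appendix.

\section{Axially Symmetric MHD and A Corrected Vorticity}

We write $x=(x_1,x_2,z)$, $x_h=(x_1,x_2,0)$ and $r=|x_h|$. The vectors
$e_r,e_\theta,e_z$ form the cylindrical frame. We put
\[
Jv=(-v_2,v_1,0),\qquad \Lambda=(-\Delta)^{\frac12},\qquad a=2\alpha,\qquad
D_t=\partial_t+u\cdot\nabla,
\]
so that $Jx=re_\theta$. The norm of $L^p(\R^3)$ is $\|\cdot\|_p$, and
$H^\infty=\bigcap_mH^m$. The inhomogeneous Littlewood--Paley blocks are
$\Delta_j$, $j\ge-1$, and $S_j=\sum_{k<j}\Delta_k$. For these, and for the
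standard properties of the Besov spaces $B^s_{p,q}$, we refer to \cite{BCD}. A
multiplier $\tau(D)$ is said to have \emph{order zero} if $\tau$ is smooth and
$|\partial^\beta\tau(\xi)|\le C_\beta(1+|\xi|)^{-|\beta|}$. It is then bounded
on $L^p$ for $1<p<\infty$, and the operators $\Delta_j\tau(D)$ are uniformly
bounded on every $L^p$.

We recall the local theory. For integers $m\ge3$, smooth solutions satisfy
\begin{equation}\label{Hm}
\frac{d}{dt}\|(u,B)\|_{H^m}\le
C_m\big(\|\nabla u\|_\infty+\|\nabla B\|_\infty\big)\|(u,B)\|_{H^m}.
\end{equation}
As for the Euler equations \cite{MB}, data in $H^\infty$ therefore have a
unique local solution in $H^\infty$, which continues as long as
$\int(\|\nabla u\|_\infty+\|\nabla B\|_\infty)\,dt$ is finite. The system is
invariant under rotations about the axis, and under
$(u,B)\mapsto(Qu(Qx),-QB(Qx))$ for reflections $Q$ in planes containing the
axis. By uniqueness, admissibility is preserved. Until the last step of
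section 3, $(u,B)$ is such a smooth admissible solution.

Define the axially symmetric scalars $\Pi$, $\Omega$, $\rho$ and the force $F$ by
\[
B=\Pi\,Jx,\qquad\omega=\nabla\times u=\Omega\,Jx,\qquad\rho=\Pi^2,\qquad
F=B\cdot\nabla B=-\rho\,x_h .
\]
If $f$ is axially symmetric and $V=fJx\in H^\infty$, then
\begin{equation}\label{divide}
f(x)=\int_0^1s\,(\nabla\times V)_3(sx_1,sx_2,z)\,ds,
\end{equation}
so $f\in H^\infty$. In particular $\Pi,\Omega\in H^\infty$. Differentiating in
the angular direction shows that
\begin{equation}\label{pointwise}
|\Pi|\le|\nabla B|,\qquad|\Omega|\le|\nabla\omega|,\qquad
|u^r|\le r|\nabla u|,\qquad r|\nabla\Pi|\le C|\nabla B| .
\end{equation}
Since $D_t(Jx)=Ju=\frac{u^r}{r}Jx$, the system \eqref{MHD} becomes
\begin{equation}\label{reduced}
D_tu+\Lambda^au+\nabla P=F,\qquad D_t\Pi=0,
\end{equation}
with $P=p+\frac12|B|^2$. The vorticity satisfies
\begin{equation}\label{omega}
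D_t\omega+\Lambda^a\omega=\frac{u^r}{r}\,\omega+\nabla\times F,\qquad
\nabla\times F=-\partial_z\rho\,Jx .
\end{equation}
All Lebesgue norms of $\Pi$ are conserved, as observed in \cite{Lei}, and
\begin{equation}\label{energy}
\|u(t)\|_2^2+\|B(t)\|_2^2+2\int_0^t\|\Lambda^{\frac a2}u\|_2^2\,ds
=\|u_0\|_2^2+\|B_0\|_2^2 .
\end{equation}

In the rest of this section and in section 3 we assume $1\le a<2$. Unless
stated otherwise, the constants in $\lesssim$ depend only on $a$ and $K_0$.

To divide \eqref{omega} by $r$, we need to know how a radial multiplier acts on
swirling fields. For a radial symbol $m=m(|\xi|)$ let $m_*=m'(|\xi|)/|\xi|$.
For axially symmetric $f$, define
\begin{equation}\label{sharp}
m^\sharp f=m(\Lambda)f-\frac1r\partial_r\,m_*(\Lambda)f
=m(\Lambda)f-\sum_{i,j=1}^2c_{ij}\,\partial_i\partial_j\,m_*(\Lambda)f,
\end{equation}
where $c_{ij}=(e_\theta)_i(e_\theta)_j$. The second equality holds because
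$e_\theta\cdot(\nabla^2g)e_\theta=r^{-1}\partial_rg$ for axially symmetric $g$.

\begin{lem}\label{lem-sharp}
Let $m=|\xi|^a$, or let $m$ be a radial symbol of order zero. If $f$ is axially
symmetric and $f,\,x_hf\in H^\infty$, then
\[
m(\Lambda)(f\,Jx)=(m^\sharp f)\,Jx .
\]
\end{lem}

\begin{proof}
For $j=1,2$ we have
$m\,i\partial_{\xi_j}\hat f=i\partial_{\xi_j}(m\hat f)-i\xi_jm_*\hat f$. This
means that $m(\Lambda)(x_jf)=x_jm(\Lambda)f-\partial_jm_*(\Lambda)f$. On
axially symmetric functions $\partial_j=x_jr^{-1}\partial_r$, and the lemma
follows.
\end{proof}

Let $\mathcal L=(|\xi|^a)^\sharp=\Lambda^a-\frac ar\partial_r\Lambda^{a-2}$.
Then \eqref{omega} takes the form
\begin{equation}\label{Omega}
D_t\Omega+\mathcal L\Omega=-\partial_z\rho .
\end{equation}
The operator $\mathcal L$ is not symmetric in $L^2(\R^3)$, but its second term
has a favourable sign.

\begin{lem}\label{lem-coercive}
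For every real axially symmetric $f\in H^\infty$,
\[
\int f\,\mathcal Lf\,dx\ge\|\Lambda^{\frac a2}f\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $g=\Lambda^{a-2}f$ and $h=r^{-1}\partial_rg$. We must show that
$\int hf\,dx\le0$. Since $a\ge1$, the field $hJx=J\nabla g$ belongs to
$H^\infty$, and so does $h$ by \eqref{divide}. The transform $\hat h$ depends
only on $\sigma=\frac12(\xi_1^2+\xi_2^2)$ and $\xi_3$. The relations
$x_jh=\partial_jg$, $j=1,2$, give $\partial_\sigma\hat h=\hat g$, that is,
$\hat f=|\xi|^{2-a}\partial_\sigma\hat h$. By Plancherel's theorem, for some
$c>0$,
\[
\int hf\,dx=c\int_\R\int_0^\infty
|\xi|^{2-a}\,\partial_\sigma|\hat h|^2\,d\sigma\,d\xi_3 .
\]
The weight $|\xi|^{2-a}$ is positive and increasing in $\sigma$. Integration by
parts bounds the inner integral over $(\epsilon,R)$ from above by the value of
$|\xi|^{2-a}|\hat h|^2$ at $\sigma=R$. For almost every $\xi_3$ this function
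is integrable in $\sigma$, so it tends to zero along a sequence $R\to\infty$.
\end{proof}

The next two lemmas are proved in the appendix.

\begin{lem}\label{lem-comm}
Let $\mathcal T$ have order zero, let $\nabla\cdot v=0$, and let $0<s<1$ and
$1\le p,q\le\infty$. Then
\[
\|[\mathcal T,v\cdot\nabla]f\|_{B^{s-1}_{p,q}}\le C\|v\|_{B^s_{p,q}}\|f\|_\infty .
\]
\end{lem}

\begin{lem}\label{lem-mult}
There holds $\|c_{ij}f\|_{H^{1/2}}\le C\|f\|_{H^{1/2}}$.
\end{lem}

Fix a radial cutoff $\chi\in C_c^\infty$ which equals $1$ near the origin. Put
\[
M=(1-\chi)|\xi|^{-a},\qquad\mathcal T=M(\Lambda)\nabla\times .
\]
Since $a\ge1$, the matrix multiplier $\mathcal T$ has order zero. The corrected
vorticity is
\begin{equation}\label{W}
W=\omega-\mathcal TF=Z\,Jx,\qquad Z=\Omega+M^\sharp\partial_z\rho ,
\end{equation}
where we used \eqref{omega} and Lemma \ref{lem-sharp}.

\begin{prop}\label{prop-Z}
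There holds
\[
\|\Omega(t)\|_2\lesssim1+t,\qquad\int_0^t\|\Omega\|_3\,ds\lesssim(1+t)^2 .
\]
\end{prop}

\begin{proof}
By \eqref{sharp},
\[
M^\sharp\partial_z\rho=\mathcal T_0\rho-\sum_{i,j}c_{ij}\mathcal T_{ij}\rho,\qquad
\mathcal T_0=\partial_zM(\Lambda),\quad
\mathcal T_{ij}=\partial_i\partial_j\partial_zM_*(\Lambda).
\]
The multipliers $\mathcal T_0$ and $\mathcal T_{ij}$ have order zero. Hence
\begin{equation}\label{Z-Omega}
\|Z-\Omega\|_2+\|Z-\Omega\|_3\lesssim\|\rho\|_2+\|\rho\|_3\lesssim1 .
\end{equation}
The velocity has no swirl, so $D_tc_{ij}=0$ away from the axis. Also
$D_t\mathcal T_0\rho=-[\mathcal T_0,u\cdot\nabla]\rho$, and likewise for
$\mathcal T_{ij}$. Since $\Lambda^aM(\Lambda)=1-\chi(\Lambda)$, Lemma
\ref{lem-sharp} gives
$\mathcal LM^\sharp\partial_z\rho=\partial_z\rho-\chi^\sharp\partial_z\rho$.
Adding these identities to \eqref{Omega}, we obtain
\begin{equation}\label{Z}
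D_tZ+\mathcal LZ=-\chi^\sharp\partial_z\rho-[\mathcal T_0,u\cdot\nabla]\rho
+\sum_{i,j}c_{ij}[\mathcal T_{ij},u\cdot\nabla]\rho .
\end{equation}

We multiply \eqref{Z} by $Z$ and integrate. By \eqref{sharp}, the first term on
the right is bounded in $L^2$ by $C\|\rho\|_2$. To the commutators we apply
Lemma \ref{lem-comm} with $s=\frac12$ and $p=q=2$, together with Lemma
\ref{lem-mult}. Using Lemma \ref{lem-coercive} on the left, we find
\[
\frac12\frac d{dt}\|Z\|_2^2+\|\Lambda^{\frac a2}Z\|_2^2
\lesssim\|\rho\|_2\|Z\|_2+\|\rho\|_\infty\|u\|_{H^{1/2}}\|Z\|_{H^{1/2}} .
\]
Since $a\ge1$, we have
$\|f\|_{H^{1/2}}\lesssim\|f\|_2+\|\Lambda^{\frac a2}f\|_2$. Therefore
\[
\frac d{dt}\|Z\|_2^2+\|\Lambda^{\frac a2}Z\|_2^2
\lesssim\big(1+\|u\|_{H^{1/2}}\big)\|Z\|_2+\|u\|_{H^{1/2}}^2 ,
\]
while \eqref{energy} gives $\int_0^t\|u\|_{H^{1/2}}^2\,ds\lesssim1+t$. Moreover
$\|Z(0)\|_2\lesssim1$ by \eqref{pointwise} and \eqref{Z-Omega}. It follows that
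\[
\|Z(t)\|_2\lesssim1+t,\qquad
\int_0^t\|\Lambda^{\frac a2}Z\|_2^2\,ds\lesssim(1+t)^2 .
\]
The imbedding $H^{1/2}\subset L^3$ and \eqref{Z-Omega} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}

Proposition \ref{prop-Z} falls just short of a bound on $u^r/r$ in
$L^1_tL^\infty_x$, which is what \cite{Lei} uses to control $B$. The following
weaker estimate will be enough.

\begin{lem}\label{lem-u}
There holds
\[
|u(t,x)|\le C\|u(t)\|_2+C(1+r)^{\frac23}\|\Omega(t)\|_3 .
\]
\end{lem}

\begin{proof}
We split the Biot--Savart kernel smoothly into a part supported in the unit
ball and a part vanishing near the origin. The gradient of the second part is
in $L^2$, so after an integration by parts this part contributes at most
$C\|u\|_2$. Let $(r',\theta',z')$ be the cylindrical coordinates of $y$, and
let $d^2=(r-r')^2+(z-z')^2$. Then
\[
\int_0^{2\pi}\frac{d\theta'}{|x-y|^2}
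=\frac{2\pi}{d\sqrt{d^2+4rr'}}\le\frac{2\pi}{d\,r'} .
\]
As $|\omega(y)|=r'|\Omega(y)|$, the first part contributes at most
\[
C\int_{d\le1}\frac{|\Omega(y)|}{d}\,dy
\le C\|\Omega\|_3\Big(\iint_{d\le1}d^{-\frac32}\,r'dr'dz'\Big)^{\frac23}
\le C(1+r)^{\frac23}\|\Omega\|_3 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Let $[0,T]$ be an interval on which the smooth solution exists. We put
$N=(1+T)^6$. The letter $E$ denotes any quantity of the form
$e^{C(1+T)^{25}}$, where $C$ may increase from line to line.

\medskip\noindent\emph{Step 1. The Lorentz force.}
Let $r(t)$ be the distance of a fluid particle from the axis. By Lemma
\ref{lem-u},
\[
\frac d{dt}(1+r(t))^{\frac13}\lesssim1+\|\Omega(t)\|_3 .
\]
Proposition \ref{prop-Z} then gives $r(t)\lesssim r(0)+N$. Now $|F|=r\rho$, the
function $\rho$ is constant along trajectories, and
$r\rho_0=|\Pi_0||B_0|\lesssim1$. Also
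$\|F\|_2\le\|\Pi\|_\infty\|B\|_2\lesssim1$. Hence
\begin{equation}\label{F}
\|F(t)\|_p\lesssim N,\qquad2\le p\le\infty .
\end{equation}

\medskip\noindent\emph{Step 2. The vorticity in $L^4$.}
We have $D_tF=-\rho u^re_r$. Thus \eqref{omega} and \eqref{W} give
\begin{equation}\label{W-eq}
D_tW+\Lambda^aW=G_1+G_2+G_3,
\end{equation}
where
\[
G_1=\frac{u^r}{r}\,\omega=u^r\Omega\,e_\theta,\quad
G_2=\chi(\Lambda)\nabla\times F+\mathcal T(\rho u^re_r),\quad
G_3=[\mathcal T,u\cdot\nabla]F .
\]
For vectors $b,b'$ one has $(|b|^2b-|b'|^2b')\cdot(b-b')\ge\frac14|b-b'|^4$.
The singular integral representation of $\Lambda^a$ therefore yields, for
vector fields $f$,
\begin{equation}\label{diss}
\int\Lambda^af\cdot|f|^2f\,dx\ge c\,[f]^4,\qquad
[f]^4:=\iint\frac{|f(x)-f(y)|^4}{|x-y|^{3+a}}\,dx\,dy .
\end{equation}
The seminorm $[\,\cdot\,]$ is equivalent to that of $\dot B^{a/4}_{4,4}$.

Put $Y=\|W\|_4$ and $X=Y+[W]$. Since $a\ge1$, the Sobolev imbedding
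$B^{1/4}_{4,4}\subset L^6$ gives
\[
\|W\|_6+\|W\|_{B^{1/8}_{4,\infty}}\lesssim X .
\]
By \eqref{energy}, \eqref{W} and \eqref{F},
\[
\|u\|_\infty+\|u\|_{W^{1,4}}\lesssim\|u\|_2+\|\omega\|_4\lesssim Y+N .
\]
We multiply \eqref{W-eq} by $|W|^2W$ and estimate the three terms. By
Proposition \ref{prop-Z},
\[
\int|G_1||W|^3dx\le\|u\|_\infty\|\Omega\|_2\|W\|_6^3\lesssim N(Y+N)X^3 .
\]
Next,
\begin{equation}\label{G2}
\|G_2\|_4\lesssim\|F\|_4+\|u\|_4\lesssim Y+N .
\end{equation}
Finally, Lemma \ref{lem-comm} and the imbedding $W^{1,4}\subset B^{7/8}_{4,1}$
give
\begin{equation}\label{G3}
\|G_3\|_{B^{-1/8}_{4,1}}\lesssim\|u\|_{W^{1,4}}\|F\|_\infty\lesssim N(Y+N).
\end{equation}
This norm is paired with the norm of $B^{1/8}_{4/3,\infty}$. By the
characterization of Besov spaces through differences and H\"older's inequality,
\[
\big\||W|^2W\big\|_{B^{1/8}_{4/3,\infty}}
\lesssim\|W\|_4^2\|W\|_{B^{1/8}_{4,\infty}}\lesssim X^3 .
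\]
Collecting these estimates and using \eqref{diss}, we have
\[
\frac14\frac d{dt}Y^4+c[W]^4\le CN(Y+N)X^3
\le\frac c2[W]^4+CN^4(Y+N)^4 .
\]
Since $Y(0)\lesssim1$ and $N^4T\le(1+T)^{25}$, Gronwall's inequality gives
\begin{equation}\label{L4}
\|W(t)\|_4+\|u(t)\|_{W^{1,4}}\le E,\qquad0\le t\le T .
\end{equation}

\medskip\noindent\emph{Step 3. The log-Lipschitz estimate.}
Let $W_j=\Delta_jW$ and $w(t)=\sum_{j\ge-1}\|W_j(t)\|_\infty$, so that
$\|W\|_\infty\le w$. For $j\ge0$,
\[
D_tW_j+\Lambda^aW_j=\Delta_j(G_1+G_2+G_3)-[\Delta_j,u\cdot\nabla]W .
\]
Let $k_j$ be the kernel of $\Delta_j$. Since $\nabla\cdot u=0$,
\[
[\Delta_j,u\cdot\nabla]W(x)
=\int\nabla k_j(y)\cdot\big(u(x-y)-u(x)\big)\,W(x-y)\,dy .
\]
The $L^4$ norm of this term is at most $C\|\nabla u\|_4\|W\|_\infty\le Ew$. By
\eqref{pointwise}, \eqref{F} and \eqref{L4},
\[
\|G_1\|_4\lesssim\|\omega\|_8^2\lesssim\|W\|_4\|W\|_\infty+N^2\le E(1+w).
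\]
From \eqref{G2} and \eqref{G3} we have $\|\Delta_j(G_2+G_3)\|_4\le2^{j/8}E$.
The Fourier support of $W_j$ lies in an annulus of size $2^j$, so
$[W_j]^4\ge c\,2^{ja}\|W_j\|_4^4$. Using \eqref{diss} and $a\ge1$, we arrive at
\[
\frac d{dt}\|W_j\|_4+c\,2^j\|W_j\|_4\le E\,(2^{j/8}+w).
\]
We integrate from a time $t_0$ and use \eqref{L4} at that time. Then we apply
Bernstein's inequality $\|W_j\|_\infty\lesssim2^{3j/4}\|W_j\|_4$ and sum over
$j$, recalling that $\sum_{j\ge0}2^{\gamma j}e^{-c2^j\tau}\lesssim\tau^{-\gamma}$
for $\gamma=\frac34,\frac78$. The block $W_{-1}$ is controlled by \eqref{L4}.
For $0<t-t_0\le1$ this gives
\[
w(t)\le E(t-t_0)^{-\frac34}+E\int_{t_0}^t(t-s)^{-\frac34}w(s)\,ds .
\]
Let $A$ be the supremum of $(t-t_0)^{3/4}w(t)$ over
$t_0<t\le\min(t_0+\delta,T)$. It is finite because the solution is smooth, and
it satisfies $A\le E+CE\delta^{1/4}A$. With $\delta=(2CE)^{-4}$ we get
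$A\le2E$. Taking $t_0=\max(0,t-\delta)$, we conclude that
\begin{equation}\label{w}
w(t)\le E\,(1+t^{-\frac34}),\qquad0<t\le T .
\end{equation}
By \eqref{W} and the Biot--Savart law, for $j\ge0$,
\begin{equation}\label{blocks}
2^j\|\Delta_ju\|_\infty\lesssim\|\Delta_j\omega\|_\infty
\lesssim\|W_j\|_\infty+\|\Delta_jF\|_\infty .
\end{equation}
The low frequencies of $u$ are controlled by \eqref{energy}. Hence \eqref{F}
and \eqref{w} prove \eqref{LL}. So far all constants have depended only on $a$
and $K_0$.

\medskip\noindent\emph{Step 4. The Lipschitz estimate.}
From now on the constants may depend also on $\|B_0\|_{H^2}$. Put
$V(t)=\int_0^t\|\nabla u\|_\infty\,ds$. Differentiating $D_tB=\Pi\,Ju$ and
using \eqref{pointwise}, we find
\[
|D_t\nabla B|\le C\big(|\nabla u||\nabla B|+|\Pi||\nabla u|
+|u^r||\nabla\Pi|\big)\le C|\nabla u||\nabla B| .
\]
Consequently,
\begin{equation}\label{gradB}
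\|\nabla B(t)\|_p\le\|\nabla B_0\|_p\,e^{CV(t)},\qquad p=6,\infty .
\end{equation}
Again by \eqref{pointwise}, $|\nabla F|\le C|\Pi||\nabla B|$. Together with
\eqref{F}, this gives for $j\ge0$
\[
\|\Delta_jF\|_\infty\lesssim\min\big(N,\,2^{-j/2}\|\nabla F\|_6\big)
\lesssim\min\big(N,\,2^{-j/2}e^{CV}\big).
\]
The sum of these numbers is at most $CN(1+V)$. Summing \eqref{blocks}, we obtain
\[
V'(t)\le E\,(1+t^{-\frac34})+CN\,(1+V(t)).
\]
Gronwall's inequality yields $V(T)\le E$, which is \eqref{Lip}. By
\eqref{gradB} and \eqref{Hm}, admissible solutions with data in $H^\infty$ are
global.

\medskip\noindent\emph{Step 5. Data in $H^2$.}
For smooth solutions, the $H^2$ energy estimate reads
\begin{align*}
&\frac12\frac d{dt}\|(u,B)\|_{H^2}^2+\|\Lambda^{\frac a2}u\|_{H^2}^2\\
&\qquad\le C\|\nabla u\|_\infty\|(u,B)\|_{H^2}^2
+C\|\nabla B\|_6\|\nabla^2u\|_3\|\nabla^2B\|_2 .
\end{align*}
Here the terms containing three derivatives of $u$ or $B$ cancel as usual.
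Since $H^{1/2}\subset L^3$, we have
$\|\nabla^2u\|_3\lesssim\|u\|_{H^2}+\|\Lambda^{\frac a2}u\|_{H^2}$, and hence
\[
\frac d{dt}\|(u,B)\|_{H^2}^2
\lesssim\big(1+\|\nabla u\|_\infty+\|\nabla B\|_6^2\big)\|(u,B)\|_{H^2}^2 .
\]
By \eqref{Lip} and \eqref{gradB}, the $H^2$ norm on $[0,T]$ is bounded in terms
of $a$, $T$, $K_0$ and $\|B_0\|_{H^2}$.

Given data as in the theorem, we replace them by the admissible $H^\infty$ data
$e^{\epsilon\Delta}(u_0,B_0)$. For $m=e^{-\epsilon|\xi|^2}$, the proof of Lemma
\ref{lem-sharp} only requires $f,x_hf\in L^2$. Thus $\Pi_0$ is replaced by
\[
e^{\epsilon\Delta}\Pi_0
+2\epsilon\sum_{i,j}c_{ij}\partial_i\partial_je^{\epsilon\Delta}\Pi_0 ,
\]
whose $L^p$ norms are at most $C\|\Pi_0\|_p$ for $2\le p\le\infty$. All the
estimates above are therefore uniform in $\epsilon$. By the Aubin--Lions lemma,
a subsequence of the solutions converges to an admissible solution in
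$L^\infty_{\rm loc}([0,\infty);H^2)$ with the given data. It inherits
\eqref{LL} and \eqref{Lip}. If the data lie in $H^m$ with $m\ge3$, then
$\nabla B_0\in L^\infty$, and \eqref{gradB} and \eqref{Hm} give a uniform $H^m$
bound as well.

It remains to prove uniqueness. Let $(v,b)$ be the difference between $(u,B)$
and another solution in $L^\infty_{\rm loc}([0,\infty);H^2)$ with the same
data. Then
\[
\frac12\frac d{dt}\|(v,b)\|_2^2+\|\Lambda^{\frac a2}v\|_2^2
\le C\|\nabla u\|_\infty\|(v,b)\|_2^2+C\|\nabla B\|_6\|v\|_3\|b\|_2 .
\]
Since $\|v\|_3\lesssim\|v\|_2+\|\Lambda^{\frac a2}v\|_2$, Gronwall's inequality
shows that $(v,b)=0$. This completes the proof of Theorem \ref{thm-1}.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}

In this section $0<a<1$. The idea is that a log-Lipschitz velocity can neither
deform a fine oscillation of $\rho$ in a short time, nor balance the force
which that oscillation exerts.

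\begin{proof}[Proof of Theorem \ref{thm-2}]
Let $x_0=(1,0,0)$. Choose an axially symmetric $\zeta\in C_c^\infty(\R^3)$,
supported away from the axis and equal to $1$ near $x_0$. Put
\[
u_0=0,\qquad B_0^k=\zeta\sqrt{2+\cos kz}\;Jx,\qquad t_k=k^{-\frac{1-a}2}.
\]
The quantity $K_0$ is bounded independently of $k$. Suppose that $A_k$ is
bounded along a subsequence. We drop the superscript $k$, and allow the
constants to depend on this bound. For $0<t\le t_k$ we then have
\begin{equation}\label{loglip}
|u(t,x)|\lesssim t^{-\frac34},\qquad
|u(t,x)-u(t,x')|\lesssim t^{-\frac34}|x-x'|\log\Big(e+\frac1{|x-x'|}\Big).
\end{equation}
In particular $\rho$ stays supported in a fixed ball, and $F$ is uniformly
bounded.

Let $\gamma(t)$ be the trajectory starting at $x_0$. Then
$|\gamma(t)-x_0|\lesssim t_k^{1/4}$. In the variable $y=k(x-\gamma(t))$,
particles move with the velocity
\[
v(t,y)=k\big(u(t,\gamma(t)+y/k)-u(t,\gamma(t))\big),
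\]
and \eqref{loglip} gives $|v(t,y)|\lesssim t^{-3/4}(1+|y|)\log k$. Since
$t_k^{1/4}\log k\to0$, the flow of $v$ and its inverse converge to the
identity, locally uniformly in $y$ and uniformly in $t\le t_k$. As $\rho$ is
transported, it follows in the same sense that
\begin{equation}\label{F-limit}
F(t,\gamma(t)+y/k)\longrightarrow-(2+\cos y_3)\,(1,0,0).
\end{equation}

Choose a real divergence-free Schwartz field $\varphi$, with $\hat\varphi$
supported in $\frac12<|\xi|<2$, such that $\int\varphi_1\cos y_3\,dy=1$. This
is possible because $(1,0,0)$ is orthogonal to the frequency $(0,0,1)$. Define
\[
I(t)=\int u(t,\gamma(t)+y/k)\cdot\varphi(y)\,dy .
\]
Only frequencies of $u$ comparable to $k$ contribute to $I$, so
$|I(t)|\lesssim k^{-1}t^{-3/4}$. By \eqref{reduced}, with $F$ and $u$ evaluated
at $\gamma(t)+y/k$,
\[
I'(t)=\int F\cdot\varphi\,dy-k^a\int u\cdot\Lambda^a\varphi\,dy
+\frac1k\int v\otimes v:\nabla\varphi\,dy .
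\]
Let $t_k/2\le t\le t_k$. By \eqref{F-limit} and dominated convergence, the
first term tends to $-1$ uniformly. The second term is
$O(k^{a-1}t_k^{-3/4})$, by the same frequency argument as for $I$. The third is
$O(k^{-1}t_k^{-3/2}\log^2k)$. Both tend to zero by the choice of $t_k$. Hence
\[
I(t_k)-I(t_k/2)=-\tfrac12t_k\,(1+o(1)).
\]
But the left side is $O(k^{-1}t_k^{-3/4})$, which is $o(t_k)$ because
$t_k\ge k^{-1/2}$. This contradiction proves Theorem \ref{thm-2}.
\end{proof}

\section{Appendix}

Estimates of the type of Lemma \ref{lem-comm} appear in \cite{HKR,HR}. We give
a proof of the form used above.

\begin{proof}[Proof of Lemma \ref{lem-comm}]
Write $v_k=\Delta_kv$, $f_l=\Delta_lf$ and $\tilde f_k=\sum_{|l-k|\le2}f_l$.
Put $d_k=2^{ks}\|v_k\|_p\|f\|_\infty$. Using $\nabla\cdot v_k=0$, we decompose
\[
[\mathcal T,v\cdot\nabla]f=\sum_lP_l+\sum_kQ_k+\sum_kR_k,
\]
where
\begin{gather*}
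P_l=[\mathcal T,S_{l-2}v\cdot\nabla]f_l,\qquad
Q_k=[\mathcal T,v_k\cdot\nabla]S_{k-2}f,\\
R_k=\nabla\cdot\big(\mathcal T(v_k\tilde f_k)-v_k\mathcal T\tilde f_k\big).
\end{gather*}

The term $P_l$ has its spectrum in an annulus of size $2^l$. In this term
$\mathcal T$ acts as the convolution with a kernel $\kappa_l$ satisfying
$\||y|\kappa_l\|_1\le C2^{-l}$. Hence
\[
\|P_l\|_p\le C2^{-l}\|\nabla S_{l-2}v\|_p\|\nabla f_l\|_\infty,
\qquad
2^{l(s-1)}\|P_l\|_p\le C\sum_{k\le l}2^{(l-k)(s-1)}d_k .
\]
The term $Q_k$ has its spectrum in an annulus of size $2^k$. Summing over the
blocks of $f$ gives
$\|\nabla S_{k-2}f\|_\infty+\|\nabla\mathcal TS_{k-2}f\|_\infty\le C2^k\|f\|_\infty$,
and so $2^{k(s-1)}\|Q_k\|_p\le Cd_k$. The term $R_k$ has its spectrum in a ball
of size $2^k$. Thus $\Delta_jR_k=0$ unless $j\le k+C$, and in that case
\[
2^{j(s-1)}\|\Delta_jR_k\|_p\le C2^{(j-k)s}d_k .
\]
Since $0<s<1$, Young's inequality for sequences bounds the $B^{s-1}_{p,q}$ norm
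of each of the three sums by $C\|(d_k)\|_{\ell^q}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-mult}]
Write $c=c_{ij}$. Then $|c|\le1$ and
$|c(x)-c(y)|\le C\min(1,|x-y|/|y_h|)$. Therefore
\[
\int\frac{|c(x)-c(y)|^2}{|x-y|^4}\,dx\le\frac C{|y_h|} .
\]
The double integral formula for the $\dot H^{1/2}$ seminorm now gives
\[
\|cf\|_{\dot H^{1/2}}^2\le C\|f\|_{\dot H^{1/2}}^2
+C\int\frac{|f(y)|^2}{|y_h|}\,dy .
\]
On each horizontal plane we apply the fractional Hardy inequality
$\int_{\R^2}|g|^2|y|^{-1}dy\le C\|g\|_{\dot H^{1/2}(\R^2)}^2$ (see
\cite{Herbst}). This bounds the last integral by $C\|f\|_{\dot H^{1/2}}^2$.
\end{proof}

\end{document}
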